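# Exact Intertwiners and Global BRST Cohomology for D=3 Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the BRST intertwiner of Chern–Simons theory in closed form, on a closed surface of any genus and around any background. It converges near the background and is exact in the level. It reduces the BRST charge to the free charge plus an explicit finite-dimensional remainder, and an intertwiner with the free charge alone exists exactly when this remainder vanishes. The construction also applies to BF theory and to three-dimensional gravity. We then compute the non-perturbative BRST cohomology of Chern–Simons theory in every ghost number. It vanishes at non-integer level. At non-negative integer level it is the Verlinde space tensored with the cohomology of the gauge group. Consequently no intertwiner with the free charge exists on the whole field space.

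## 1 Introduction

Dirac [1] made the electron field gauge invariant by multiplying it by a phase,

$$\psi^{g.i.}=e^{ieC[A]}\psi ,\tag{1.1}$$

where the BRST variation of the non-local functional $C[A]$ is the ghost. Grassi and Porrati [2] proposed to dress all operators at once, by an operator $\Omega$ that intertwines the full BRST charge with its free part,

$$Q=\Omega^{-1}Q_0\,\Omega .\tag{1.2}$$

The method was applied to $T\bar T$ deformations in [3]. Grassi and Landò [4] carried it over to Chern–Simons theory, BF theory and gravity in three dimensions.

In [4], $\Omega$ is a formal exponential, built around the zero connection from an inverse Laplacian. On a closed surface this inverse does not exist, because of zero modes. Convergence is not addressed, and the analysis of observables is postponed. Here we prove the following.

1. On every closed surface and around every background, there is an explicit convergent $\Omega$ with $\Omega Q\Omega^{-1}=Q_0+Q_{\rm res}$, where $Q_{\rm res}$ acts on finitely many variables (Theorem 1).
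2. Equation (1.2) has a perturbative solution if and only if $Q_{\rm res}=0$ (Theorem 2).
3. For a simple, simply connected group, we determine the cohomology of $Q$ on globally defined wave functionals, at every level and in every ghost number (Theorem 3). It rules out a global solution of (1.2).

Several ingredients are known. The change of variables uses Kuranishi's slice [5, 6], and its formal counterpart is the decomposition into a minimal and a contractible part [7]. The Wess–Zumino–Witten (WZW) factor in physical states, and their identification with conformal blocks, are found in [8, 9, 10]; see [11] for a BV–BFV treatment. François and Ravera [12] interpret the intertwiner as a dressing field, assumed to exist, with a cocycle factor. The local BRST cohomology is reviewed in [13].

The closest precedent for Theorem 3 is due to Teleman [14]. He computed the Lie algebra cohomology of algebraic currents on a punctured curve, with coefficients in integrable modules, by a van Est argument. We borrow that strategy and use his vanishing theorem. Our complex is a different one, namely the canonical BRST complex of functionals of a connection on a closed surface. To our knowledge its cohomology in positive ghost number has not been computed before.

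In Sec. 2 we construct $\Omega$. In Sec. 3 we study Chern–Simons theory, first near flat connections and then globally. Secs. 4 and 5 treat BF theory and gravity. Appendix A proves a comparison lemma needed in Sec. 3.

## 2 The General Construction of the Intertwiner

### 2.1 The BRST charge

Let $\Sigma$ be a closed connected Riemann surface of genus $g$. Let $G$ be a connected complex Lie group whose Lie algebra $\mathfrak g$ has a non-degenerate invariant symmetric form $\langle\, ,\rangle$. The background is a smooth connection $\nabla=D'+D$ on a $G$-bundle, split into its $(1,0)$ and $(0,1)$ parts, with curvature $F_*$.

Wilson lines pierce $\Sigma$ at distinct points $z_i$, in finite-dimensional holomorphic representations $(V_i,\rho_i)$. We put $V=\bigotimes V_i$ and $\rho(\xi)=\sum_i\rho_i(\xi(z_i))$, and also write $\rho(h)$ for the action of a finite gauge transformation $h$.

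Fix $r\ge4$. Let $\mathsf L^0$ be the adjoint-valued functions of Sobolev class $H^{r+1}$, and $\mathsf L^1$ the adjoint-valued $(0,1)$-forms of class $H^r$. For $a\in\mathsf L^1$ we write

$$D_a=D+[a,\cdot\,],\qquad a^h={\rm Ad}_h^{-1}a+h^{-1}Dh .$$

We use holomorphic quantization. A state of ghost number $p$ on an open set $U\subset\mathsf L^1$ is a holomorphic map from $U$ to the Banach space of continuous alternating $p$-linear maps on $\mathsf L^0$ with values in $V$. We write it as $\Psi(a,c)$, where the ghost $c$ is odd and commutes with forms on $\Sigma$. The non-minimal sector is already free and is omitted.

The $(1,0)$ part of the connection acts as a derivative, and the BRST charge at level $k\in\mathbb C$ is

$$Q=s+\theta(c,a),\qquad sa=D_ac,\qquad sc=-\tfrac12[c,c],\tag{2.1}$$

$$\theta(\xi,a)=k\,\kappa(\xi,a)+\rho(\xi),\qquad \kappa(\xi,a)=\frac1{2\pi i}\int_\Sigma\langle\xi,F_*+D'a\rangle .\tag{2.2}$$

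This is a first-order operator and needs no regularization.

Put $\kappa'(\xi;b)=\frac1{2\pi i}\int\langle\xi,D'b\rangle$. Integration by parts and $DD'+D'D={\rm ad}\,F_*$ give

$$\kappa'(\zeta;D_a\xi)-\kappa'(\xi;D_a\zeta)=\kappa([\xi,\zeta],a),\tag{2.3}$$

which implies $Q^2=0$.

Grade states by their total degree in $(a,c)$. The part of $Q$ that preserves the degree is the derivation

$$Q_0a=Dc,\qquad Q_0c=0 .\tag{2.4}$$

This is the free charge of [4, Sec. 4.2], with $z$ and $\bar z$ exchanged.

We will use one consequence of (2.3) twice. Let $\hat s$ be an odd derivation, and suppose that a family $(a_t,c_t,\xi_t)$, with $\xi_t$ even, satisfies

$$\dot a_t=D_{a_t}\xi_t,\qquad \hat sa_t=D_{a_t}c_t,\qquad \dot c_t=\hat s\xi_t+[c_t,\xi_t].\tag{2.5}$$

Then

$$\hat s\,\kappa(\xi_t,a_t)=\kappa(\hat s\xi_t+[c_t,\xi_t],a_t)+\kappa'(c_t;D_{a_t}\xi_t)=\frac{d}{dt}\kappa(c_t,a_t).\tag{2.6}$$

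### 2.2 Zero modes and the intertwiner

Since $D$ is elliptic, Hodge theory gives

$$\mathsf L^0=\mathfrak h\oplus\mathfrak m,\qquad \mathsf L^1=N\oplus D\mathfrak m,$$

where $\mathfrak h=\ker D$ and $N$ are finite-dimensional. Let $\Pi$ and $\Pi'$ be the projections onto $\mathfrak h$ and $N$. Let $K:\mathsf L^1\to\mathfrak m$ be the Green operator, so that $KD=1-\Pi$ and $DK=1-\Pi'$.

Introduce even variables $\phi\in\mathfrak m$, $x\in N$ and odd variables $\chi\in\mathfrak m$, $\eta\in\mathfrak h$. Under the linear identification $a=x+D\phi$, $c=\chi+\eta$, we have

$$Q_0=\chi\cdot\frac{\partial}{\partial\phi},\qquad R=\phi\cdot\frac{\partial}{\partial\chi},\qquad [Q_0,R]_+=S .\tag{2.7}$$

Here $S$ counts $\phi$ and $\chi$, but not the zero modes. If $\tau_t$ rescales $(\phi,\chi)$ by $t$, then

$$\Big[Q_0,\int_0^1\frac{dt}{t}\,\tau_t^*R\Big]_+=1-\tau_0^* .\tag{2.8}$$

The intertwiner replaces the linear identification by a non-linear one. Define the entire functions

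$$f_1(z)=\frac{1-e^{-z}}{z},\qquad f_2(z)=\frac{e^{-z}-1+z}{z^2},$$

and set

$$\begin{aligned}
\ell&=(1+K\,{\rm ad}_x)^{-1}\eta,\\
a&=x^{e^\phi}=e^{-{\rm ad}\phi}x+f_1({\rm ad}\phi)D\phi,\\
c&=f_1({\rm ad}\phi)\chi+e^{-{\rm ad}\phi}\ell .
\end{aligned}\tag{2.9}$$

The gauged WZW action in exponential coordinates is

$$I(\phi,x)=\frac1{2\pi i}\int_\Sigma\Big(\langle\phi,F_*\rangle-\big\langle D'\phi\wedge\big(f_1({\rm ad}\phi)x+f_2({\rm ad}\phi)D\phi\big)\big\rangle\Big).\tag{2.10}$$

Finally, with $a$ and $c$ given by (2.9),

$$(\Omega\Psi)(\phi,\chi,x,\eta)=e^{kI(\phi,x)}\,\rho(e^\phi)\,\Psi(a,c).\tag{2.11}$$

**Theorem 1.** *There is a product of balls $B\subset\mathfrak m\times N$, independent of $k$ and $V$, with the following properties.*

1. *The map $(\phi,x)\mapsto a$ is a biholomorphism of $B$ onto a neighbourhood $U$ of $0$. The operator $\Omega$ is an isomorphism from the states on $U$ to the states on $B$.*
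2. *One has*
$$\Omega\,Q\,\Omega^{-1}=Q_0+Q_{\rm res},\qquad Q_{\rm res}=s_{\rm res}+\theta(\ell,x),\tag{2.12}$$
*where $s_{\rm res}$ acts only on the zero modes:*
$$s_{\rm res}\,x=\Pi'[x,\ell],\qquad s_{\rm res}\,\eta=-\tfrac12\Pi[\ell,\ell].\tag{2.13}$$
3. *The cohomology of $Q$ on $U$ is that of $Q_{\rm res}$ on $V$-valued functions of $(x,\eta)$.*

*Proof.* All the maps are holomorphic near the origin, by Sobolev multiplication. At the origin, the derivative of $(\phi,x)\mapsto a$ and the linear map $(\chi,\eta)\mapsto c$ are the linear identifications. The inverse function theorem gives (1).

For (2), put $\hat s=Q_0+s_{\rm res}$ and $h=e^\phi$. The definition of $\ell$ reads $\ell+K[x,\ell]=\eta$. Hence

$$\Pi\ell=\eta,\qquad KD_x\ell=0,\qquad D_x\ell=\Pi'[x,\ell]=\hat sx .\tag{2.14}$$

Let $w=\hat s\ell+\frac12[\ell,\ell]$. By (2.13), $\Pi w=0$. Applying $\hat s$ to $KD_x\ell=0$ gives

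$$0=K\big(D_x\hat s\ell+[D_x\ell,\ell]\big)=KD_xw=(1+K\,{\rm ad}_x)w ,$$

so $w=0$.

Now (2.9) says that $c=h^{-1}\hat sh+{\rm Ad}_h^{-1}\ell$. Therefore

$$\hat sa={\rm Ad}_h^{-1}D_x\ell+D_a(h^{-1}\hat sh)=D_ac,\qquad \hat sc+\tfrac12[c,c]={\rm Ad}_h^{-1}w=0 .$$

By the chain rule, the substitution (2.9) turns $s$ into $\hat s$.

It remains to treat the prefactor. Let $(a_t,c_t)$ be given by (2.9) with $(\phi,\chi)$ replaced by $(t\phi,t\chi)$, and let $\xi_t=\phi$. This family satisfies (2.5). Performing the $t$-integral shows that $I=\int_0^1\kappa(\phi,a_t)\,dt$. Thus (2.6) gives

$$\hat sI=\kappa(c,a)-\kappa(\ell,x).$$

Also $\hat s\rho(h)=\rho(h)\rho(c)-\rho(\ell)\rho(h)$. So $W=e^{kI}\rho(h)$ obeys

$$\hat sW=W\,\theta(c,a)-\theta(\ell,x)\,W .$$

It follows that $(\hat s+\theta(\ell,x))(W\Psi)=W\,Q\Psi$, which is (2.12).

Finally, $Q_{\rm res}$ anticommutes with the homotopy in (2.8). This proves (3). ∎

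### 2.3 When the free charge can be reached

Call $\Omega'$ a *perturbative intertwiner* if it is a linear operator on germs of states at $a=0$, or on their Taylor series, such that $\Omega'-1$ raises the degree and $\Omega'Q=Q_0\Omega'$.

**Theorem 2.** *A perturbative intertwiner exists if and only if $Q_{\rm res}=0$, and then (2.11) is a convergent one. For semisimple $G$ and $g\ge2$, this happens if and only if $\mathfrak h=0$.*

*Proof.* The operator $\Omega-1$ raises the degree, so sufficiency follows from Theorem 1.

Conversely, given $\Omega'$, put $T=\Omega'\Omega^{-1}$. For $\psi=\psi(x,\eta)$ we get $TQ_{\rm res}\psi=Q_0T\psi$. The right side vanishes at $\phi=\chi=0$. If $Q_{\rm res}\psi\neq0$, its lowest-degree term is also the lowest-degree term of the left side, and it survives at $\phi=\chi=0$. This is a contradiction, so $Q_{\rm res}=0$.

If $\mathfrak h=0$, then clearly $Q_{\rm res}=0$. If $Q_{\rm res}=0$, acting on constants and then on linear functions of $x$ gives $D_x\ell=0$. Hence $\dim\ker D_a\ge\dim\mathfrak h$ throughout $U$. For semisimple $G$ and $g\ge2$, stable bundles are dense and have $\ker D_a=0$ [6, 15]. So $\mathfrak h=0$. ∎

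## 3 Chern–Simons Theory

### 3.1 Flat backgrounds and Wilson lines

Suppose that $\nabla$ is flat with holonomy in a compact subgroup, and use a parallel Hermitian metric in the Hodge decomposition. Then $\mathfrak h$ consists of parallel sections and preserves $N$. It follows that $\ell=\eta$ and $\kappa(\eta,x)=0$, so

$$Q_{\rm res}=[x,\eta]\cdot\frac{\partial}{\partial x}-\frac12[\eta,\eta]\cdot\frac{\partial}{\partial\eta}+\rho(\eta).\tag{3.1}$$

There are no higher corrections, and the level has dropped out.

At the zero connection, $\mathfrak h=\mathfrak g$. So for non-abelian $\mathfrak g$, equation (1.2) has no perturbative solution around this background on any closed surface. It must be replaced by (2.12).

When $\mathfrak h=0$, the physical states on $U$ are exactly

$$\Psi\big(x^{e^\phi}\big)=e^{-kI(\phi,x)}\bigotimes_i\rho_i\big(e^{-\phi(z_i)}\big)\,\psi(x),\tag{3.2}$$

with $\psi$ an arbitrary holomorphic $V$-valued function. This is the non-abelian form of (1.1). Conjugating $x$, $\partial/\partial x$ and ${\rm End}\,V$ by $\Omega$ gives BRST-invariant operators with undeformed commutation relations.

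### 3.2 The non-perturbative cohomology

For the rest of this section, $G$ is simple and simply connected. The form $\langle\, ,\rangle$ restricts to the matrix trace on the $\mathfrak{sl}_2$ of the highest root $\alpha_0$. We take the trivial bundle with $\nabla=d$, and write $A$ for $a$. States are now holomorphic on all of $\mathcal A=\mathsf L^1$.

Let $\mathcal G=H^{r+1}(\Sigma,G)$ be the gauge group. It is connected and $\pi_1\mathcal G=\pi_3G=\mathbb Z$. Let $m_j$ be the exponents of $G$, and $\omega_j\in H^{2m_j+1}(G,\mathbb C)$ the primitive generators. The algebra $H^*(\mathcal G,\mathbb C)$ is free graded-commutative on the classes

$$\int_\gamma{\rm ev}^*\omega_j ,\tag{3.3}$$

where $\gamma$ runs over a basis of $H_*(\Sigma)$ and ${\rm ev}:\Sigma\times\mathcal G\to G$ is evaluation (Thom; see [6, §2]). In Sec. 3.4 we lift these classes to explicit $s$-closed functionals $u_{j,\gamma}(A,c)$. We denote by $\mathcal U$ the free graded-commutative algebra on the $u_{j,\gamma}$.

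Let $\mathfrak M$ be the algebraic stack of $G$-bundles on $\Sigma$, and $\mathcal L$ the positive generator of its Picard group. For $k\in\mathbb Z$ put

$$\mathcal E=\mathcal L^k\otimes\bigotimes_iV_i(z_i),$$

where $V_i(z_i)$ is the bundle associated with the universal bundle at $z_i$.

**Theorem 3.** *For every genus the following hold.*

1. *If $k\notin\mathbb Z$, then $Q$ has no cohomology in any ghost number.*
2. *If $k\in\mathbb Z$, then*
$$H^n(Q)\cong\bigoplus_{p+q=n}H^p(\mathfrak M,\mathcal E)\otimes\mathcal U^q .\tag{3.4}$$
3. *Let $k\in\mathbb Z_{\geq0}$, and let the $V_i$ be irreducible with highest weights $\lambda_i(\alpha_0^\vee)\le k$. Then $\mathcal V_k=H^0(Q)$ is the Verlinde space, and multiplication gives an isomorphism $\mathcal U\otimes\mathcal V_k\to H^*(Q)$. In particular,*
$$\sum_nt^n\dim H^n(Q)=\dim\mathcal V_k\ \prod_j\frac{(1+t^{2m_j-1})(1+t^{2m_j+1})}{(1-t^{2m_j})^{2g}} .\tag{3.5}$$

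The proof occupies the next three subsections. Besides the Atiyah–Bott description of holomorphic bundles as $\mathcal G$-orbits in $\mathcal A$ [6], it uses two published theorems and Appendix A.

- **Lempert [16].** Let $X$ be a pseudoconvex open set in a Banach space with a countable unconditional basis, and $E$ a Banach space. The sheaf of holomorphic $E$-valued functions on $X$ has no higher cohomology.
- **Teleman [14], see also [17, §9].** Under the hypotheses of (3), $H^p(\mathfrak M,\mathcal E)=0$ for $p>0$. The space $H^0(\mathfrak M,\mathcal E)$ is finite-dimensional, with dimension given by the Verlinde formula.

### 3.3 Non-integer level

Let $h_t$ be a smooth path in $\mathcal G$ with $h_0=1$, and put $\xi_t=h_t^{-1}\dot h_t$. Define

$$(U_t\Psi)(A,c)=\exp\Big(k\int_0^t\kappa(\xi_\tau,A^{h_\tau})\,d\tau\Big)\,\rho(h_t)\,\Psi\big(A^{h_t},{\rm Ad}_{h_t}^{-1}c\big).\tag{3.6}$$

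The family $(A^{h_t},{\rm Ad}_{h_t}^{-1}c,\xi_t)$ satisfies (2.5) with $\hat s=s$. By (2.6), $U_t$ commutes with $Q$.

Let $\iota_\xi=\xi\cdot\partial/\partial c$. Differentiating (3.6) gives $\dot U_t=U_t[Q,\iota_{\xi_t}]_+$, and hence

$$U_1-1=\Big[Q,\int_0^1U_t\,\iota_{\xi_t}\,dt\Big]_+ .\tag{3.7}$$

Take for $h_t$ a closed loop defining a map of degree one from $S^1\times\Sigma$ to the highest-root $SU(2)$. It generates $\pi_1\mathcal G$. We compute the exponent in $U_1$.

The $A$-dependent part is a total $t$-derivative, because ${\rm Ad}_h\,\partial\xi=\partial_t(\partial h\,h^{-1})$. For the rest, split $J=h^{-1}dh=J'+J''$ by type. Then

$$\frac d{dt}\int_\Sigma{\rm tr}\,J'\wedge J''=\int_\Sigma{\rm tr}\,\xi\,(\bar\partial J'-\partial J''),\qquad \bar\partial J'+\partial J''=-J\wedge J .$$

With $\mathbf d$ the total differential, these give

$$\oint dt\int_\Sigma{\rm tr}\,\xi\,\partial J''=-\frac12\oint dt\int_\Sigma{\rm tr}\,\xi\,J\wedge J=-\frac16\int_{S^1\times\Sigma}{\rm tr}\,(h^{-1}\mathbf dh)^3=\pm4\pi^2 .$$

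Thus $U_1=e^{\mp2\pi ik}$. If $k\notin\mathbb Z$, equation (3.7) is a contracting homotopy for $Q$. This proves (1).

If $k\in\mathbb Z$, then (2.3) and this period show that (3.6) depends only on the endpoint $h_t$. It makes $\mathcal A\times V$ a $\mathcal G$-equivariant bundle, which descends to the analytic stack $\mathfrak M^{an}=[\mathcal A/\mathcal G]$.

The descended bundle is $\mathcal E^{an}$, as is standard [9, 10]. To check the line bundle factor, note that at $k=1$ the period makes its Chern class a generator of $H^2(\mathfrak M,\mathbb Z)=\mathbb Z$. It is the positive generator, since the metric $|\Psi|^2\exp(-\frac{i}{2\pi}\int\langle A^\dagger\wedge A\rangle)$ is invariant under unitary gauge transformations and has positive curvature. The Chern class determines the line bundle, because $H^1(\mathfrak M^{an},\mathcal O)=0$ by Teleman's theorem and Appendix A.

### 3.4 The ghost cocycles

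Fix $A$. On $\Sigma\times\mathcal G$, with total differential $\mathbf d=d+\delta$, consider the connection

$$\mathbb A=A^h+h^{-1}\delta h .$$

Let $p_j$ be the invariant polynomial of degree $m_j+1\ge2$ that transgresses to $\omega_j$, and let $CS_j$ be its Chern–Simons form. The form $\int_\gamma CS_j(\mathbb A)$ on $\mathcal G$ depends only on $A^h$ and $h^{-1}\delta h$. Writing $A$ and $c$ for these defines a polynomial functional

$$u_{j,\gamma}(A,c)=\int_\gamma CS_j(A+c),\tag{3.8}$$

of ghost number $2m_j+1-\dim\gamma$. On such functionals $\delta$ acts as $s$.

*The functional $u_{j,\gamma}$ is $s$-closed, and its pullback to $\mathcal G$ along any orbit represents (3.3).*

To see this, note that $\mathbb A$ is the gauge transform by $h$ of $B_1$, where $B_t=A-t\,\partial h\,h^{-1}$. Both $\dot B_t$ and the curvature $F_t$ of $B_t$ contain a factor $dz$. Since $p_j$ has degree at least two,

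$$p_j(F_t,\dots,F_t)=0,\qquad p_j(\dot B_t,F_t,\dots,F_t)=0 .$$

The first identity shows that $CS_j(\mathbb A)$ is closed. The second shows that it is cohomologous to the Chern–Simons form of the gauge transform of $B_0=A$. That form equals $CS_j(A)+{\rm ev}^*\omega_j$ up to exact terms, and $CS_j(A)=0$ for dimensional reasons.

For $G=SL_2$ the generators are, up to normalization and exact terms,

$$\int_\Sigma{\rm tr}\,c\,\partial A,\qquad \oint_\gamma{\rm tr}\,c\,dc,\qquad {\rm tr}\,c^3(z).$$

### 3.5 Integer level

We now prove (2) and (3), in four steps.

*Step 1: passing to sheaves.* Let $\mathcal C^p$ be the sheaf of states of ghost number $p$. It is a sheaf of Banach-valued holomorphic functions on the separable Hilbert space $\mathcal A$. By Lempert's theorem, $H^*(Q)$ equals the hypercohomology $\mathbb H^*(\mathcal A,\mathcal C^\bullet)$.

*Step 2: making the action free.* Choose a smooth atlas $S_0\to\mathfrak M$, and let $S_n=S_0\times_{\mathfrak M}\dots\times_{\mathfrak M}S_0$, with $n+1$ factors. Regard each $S_n$ as a complex manifold carrying a family of bundles.

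Let $P_n$ be the space of pairs consisting of a point of $S_n$ and an $H^{r+1}$ trivialization of the corresponding bundle. Then $\pi:P_n\to S_n$ is a holomorphic principal $\mathcal G$-bundle. Reading off the $\bar\partial$-operator gives an equivariant map $P_n\to\mathcal A$.

The map $P_0\to\mathcal A$ is surjective. It is also a submersion, because the Kodaira–Spencer map of a smooth atlas is onto. By elliptic regularity, $P_n=P_0\times_{\mathcal A}\dots\times_{\mathcal A}P_0$.

Formula (2.1) defines a complex $\mathcal C^\bullet$ on every $P_n$, with $s$ now generating the action of $\mathcal G$ on $P_n$. These complexes are compatible with the face maps. Over an open set of $\mathcal A$ where $P_0$ has a holomorphic section, that section contracts the augmented Čech complex of each $\mathcal C^p$. Such open sets cover $\mathcal A$, so

$$\mathbb H^*(\mathcal A,\mathcal C^\bullet)=\mathbb H^*(P_\bullet,\mathcal C^\bullet).\tag{3.9}$$

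*Step 3: intertwining locally.* Locally on $S_n$, trivialize both $P_n$ and $\mathcal E^{an}$. Then $\mathcal C^\bullet$ becomes the holomorphic de Rham complex along $\mathcal G$, with coefficients in $\mathcal E^{an}$. In exponential coordinates around any point, its differential is $\chi\cdot\partial/\partial\phi$. This is (2.12) for a free action, where there is no $\eta$.

By (2.8), $\mathcal C^\bullet$ is a resolution of $\pi^{-1}\mathcal E^{an}$. The Hilbert manifold $\mathcal G$ has finite Betti numbers, so the Künneth formula gives

$$R^q\pi_*\mathcal C^\bullet=\mathcal E^{an}\otimes H^q(\mathcal G,\mathbb C).\tag{3.10}$$

The identification takes the de Rham class of a cocycle along the fibres. It does not depend on the trivialization, because $\mathcal G$ is connected.

*Step 4: using the cocycles.* Give $\mathcal U\otimes\mathcal E^{an}$ the zero differential. The rule $u\otimes\psi\mapsto u\,\pi^*\psi$ defines a map of complexes of sheaves on $S_\bullet$,

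$$\mathcal U\otimes\mathcal E^{an}\longrightarrow R\pi_*\mathcal C^\bullet .$$

It is compatible with the face maps because $u$ is pulled back from $\mathcal A$. By (3.10) and Sec. 3.4, it is a quasi-isomorphism. Taking cohomology on $S_\bullet$ gives

$$H^*(Q)\cong\mathcal U\otimes H^*(\mathfrak M^{an},\mathcal E^{an}).$$

Appendix A replaces analytic by algebraic cohomology, which proves (2). Under the hypotheses of (3), Teleman's theorem leaves only $p=0$, where the isomorphism is multiplication. Counting the generators (3.8) gives (3.5). ∎

**Corollary.** *In cases (1) and (3) of Theorem 3, and for any background, there is no ghost-number-preserving linear isomorphism of the space of entire states that satisfies (1.2).*

*Proof.* The algebra $\mathcal U$ has exactly one generator of degree one. So in both cases $\dim H^0(Q)=\dim H^1(Q)<\infty$.

By (2.8), $H^*(Q_0)=\mathcal O(N)\otimes\Lambda\mathfrak h^*\otimes V$. If $N\ne0$, then $H^0(Q_0)$ is infinite-dimensional. If $N=0$, Riemann–Roch gives

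$$\frac{\dim H^1(Q_0)}{\dim H^0(Q_0)}=\dim\mathfrak h=(1-g)\dim\mathfrak g\ne1 .$$

In either case the cohomologies of $Q$ and $Q_0$ differ. ∎

## 4 BF Theory

BF theory is Chern–Simons theory for $\mathfrak g\ltimes\mathfrak g^*$, so Theorems 1 and 2 apply to it. It also has an exact intertwiner in the real connection representation.

Let $G$ now be a real Lie group and $D$ a flat connection. Let $\mathsf L^p$ be the adjoint-valued $p$-forms of class $H^{r+1-p}$. States are smooth in $a\in\mathsf L^1$ and polynomial in two odd fields, $c\in\mathsf L^0$ and $\beta\in\mathsf L^2$. Here $\beta$ is the momentum of the ghost for the shift symmetry of $B$. The field $B$ and that ghost act as derivatives.

After constant rescalings, the BRST charge is the derivation

$$Qa=D_ac,\qquad Qc=-\tfrac12[c,c],\qquad Q\beta=F(a)-[c,\beta],\tag{4.1}$$

with $F(a)=Da+\frac12[a,a]$. Its free part is $Q_0a=Dc$, $Q_0\beta=Da$.

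Assume that the twisted cohomology groups $H^0(D)$ and $H^2(D)$ vanish. Then $\mathsf L^1=D\mathsf L^0\oplus N\oplus K\mathsf L^2$, where $N\cong H^1(D)$ and $DK=1$ on $\mathsf L^2$. For small $x\in N$ and $u\in\mathsf L^2$, the contraction principle gives a unique small solution $y$, analytic in $(x,u)$, of

$$y=x+Ku-\tfrac12K[y,y].\tag{4.2}$$

**Theorem 4.** *Near the background, pullback by the substitution*

$$a=y(x,u)^{e^\phi},\qquad c=f_1({\rm ad}\phi)\chi,\qquad \beta=e^{-{\rm ad}\phi}v\tag{4.3}$$

*is an invertible operator $\Omega$ with $\Omega Q\Omega^{-1}=Q_0$. The cohomology lies in ghost number zero and consists of the smooth functions of $x$.*

*Proof.* The linear part of (4.3) is $a=D\phi+x+Ku$, $c=\chi$, $\beta=v$. So the substitution is locally invertible. In these linear coordinates $Q_0\phi=\chi$ and $Q_0v=u$, while $Q_0$ annihilates $x$, $\chi$ and $u$.

Applying $D$ to (4.2) gives $F(y)=u$. With $h=e^\phi$ we have $c=h^{-1}Q_0h$ and $Q_0y=0$. Hence the fields (4.3) satisfy

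$$Q_0a=D_ac,\qquad Q_0c=-\tfrac12[c,c],\qquad Q_0\beta={\rm Ad}_h^{-1}u-[c,\beta]=F(a)-[c,\beta].$$

These are the rules (4.1). The last claim follows from (2.8), applied to the doublets $(\phi,\chi)$ and $(v,u)$. ∎

## 5 Gravity

For $\Lambda=0$, gravity is BF theory for $SO(2,1)$, with $a$ the fluctuation of the spin connection and $B$ the dreibein [18]. At a Fuchsian holonomy in genus $g\ge2$, one has $H^0(D)=H^2(D)=0$ and $\dim N=6g-6$. Theorem 4 therefore gives an exact intertwiner around every point of Teichmüller space.

For arbitrary $\Lambda$, gravity is Chern–Simons theory for the algebra [18]

$$[J_a,J_b]=\epsilon_{abc}J^c,\qquad [J_a,P_b]=\epsilon_{abc}P^c,\qquad [P_a,P_b]=-\Lambda\,\epsilon_{abc}J^c,$$

where the invariant form pairs $J$ with $P$ through the Minkowski metric. Theorem 1 applies to its complexification, for either sign of $\Lambda$ and for $\Lambda=0$.

In [4], the canonical treatment of the cosmological term requires a second intertwiner, given by an infinite series. In holomorphic quantization, $\Lambda$ enters the single formula (2.11) only through the bracket and the background. For $\Lambda\ne0$ the algebra is semisimple. So in genus $g\ge2$ the free charge is reached exactly when $\mathfrak h=0$, by Theorem 2.

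## 6 Outlook

Our methods require a polarization in which $Q$ is a first-order operator. They do not cover the real polarization of Chern–Simons theory, or the connection representation at $\Lambda\neq0$, where $Q$ contains higher functional derivatives at coincident points. We have not introduced a scalar product, and we make no claim that $\Omega$ is unitary. An analogue of Theorem 3 for Lorentzian gravity will need a different space of global states.

## Appendix A: Algebraic and Analytic Cohomologies

**Lemma.** *Let $G$ be simple and simply connected. For every algebraic vector bundle $\mathcal E$ on $\mathfrak M$ and every $p$, the map $H^p(\mathfrak M,\mathcal E)\to H^p(\mathfrak M^{an},\mathcal E^{an})$ is an isomorphism.*

The stack $\mathfrak M$ is not proper, so the usual GAGA theorem does not apply directly. We add flags, a device going back to Seshadri (see [17, (1.3)]), until it is proper outside a subset of large codimension.

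*Proof.* Let $\mathfrak M_l\to\mathfrak M$ be the stack of bundles with Borel reductions at $l$ fixed points. Its fibres are products of flag varieties. So pulling back $\mathcal E$ preserves both its algebraic and its analytic cohomology.

Fix a small $\epsilon>0$, independent of $l$. Choose rational weights $\mu_1,\dots,\mu_l$ with $\epsilon\le\alpha(\mu_i)\le1-\epsilon$ for every positive root $\alpha$.

Consider a reduction $\sigma$ of a bundle $E$ to a maximal parabolic subgroup $P$, with fundamental weight $\varpi_P$. Let $w_i$ be its positions relative to the flags. The bundle with its flags is semistable if every such reduction satisfies [19]

$$\deg\sigma^*E(\varpi_P)+\sum_i(w_i\varpi_P)(\mu_i)\le0 .\tag{A.1}$$

Choose the $\mu_i$ so that the sum over $i$ is never an integer. This excludes only finitely many hyperplanes. Semistability is then equivalent to stability, and the open semistable locus $\mathfrak M_l^{ss}$ is a proper Deligne–Mumford stack [19, 20]. GAGA holds on such a stack [21].

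We now bound the codimension of the complement. Let $\Phi_P$ be the set of roots of $\mathfrak g/\mathfrak p$, and put $\mathcal N=\sigma^*E(\mathfrak g/\mathfrak p)$. The sum of the roots in $\Phi_P$ is a negative multiple of $\varpi_P$. So a reduction violating (A.1) has

$$-\deg\mathcal N>\sum_i\ \sum_{\alpha\in w_i\Phi_P}\alpha(\mu_i).\tag{A.2}$$

The stack of $P$-bundles has dimension $-\chi(\sigma^*E(\mathfrak p))$ at $\sigma$, while $\mathfrak M$ has dimension $-\chi(E(\mathfrak g))$. The flags in position $w$ have codimension $\nu(w)$, the number of negative roots in $w\Phi_P$. Hence the points admitting a reduction of this degree and position have codimension at least

$$-\chi(\mathcal N)+\sum_i\nu(w_i)=|\Phi_P|(g-1)-\deg\mathcal N+\sum_i\nu(w_i).$$

Insert (A.2). Each positive root in $w_i\Phi_P$ contributes $\alpha(\mu_i)\ge\epsilon$, and each negative root contributes $1+\alpha(\mu_i)\ge\epsilon$. The codimension is therefore at least $|\Phi_P|(g-1+l\epsilon)$. There are countably many degrees and positions, so for large $l$ the unstable locus has codimension at least $g-1+l\epsilon$.

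On a smooth variety, the cohomology of a vector bundle with supports in a closed subvariety of codimension $d$ vanishes below degree $d$. The same holds for analytic subsets of complex manifolds, by Scheja's theorem [22]. Apply this to each term in the nerve of an atlas of $\mathfrak M_l$. If $g-1+l\epsilon\ge p+2$, restriction to $\mathfrak M_l^{ss}$ is then an isomorphism on $H^p$ in both categories. Given $p$, choose such an $l$ and apply GAGA on $\mathfrak M_l^{ss}$. ∎
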